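# The transition density of a scalar diffusion can be estimated at the parametric rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $N$ independent paths of a one-dimensional, uniformly elliptic diffusion on $[0,2T]$. The drift and the diffusion coefficient are unknown Lipschitz functions, and the drift may be unbounded. Comte and Marie, and later Marie and Sacko, estimated the transition density in this model at nonparametric rates that depend on its smoothness. We prove that the minimax squared risk is of order exactly $1/N$, in the weighted loss of Comte and Marie on the whole plane and with no further smoothness. We identify the minimax constant and construct an estimator that attains it.

## 1. Introduction

### 1.1 The model

We observe $N$ independent copies $(X^i_s)_{0\le s\le 2T}$ of the solution of
$$dX_s=b(X_s)\,ds+\sigma(X_s)\,dW_s,\qquad X_0=0 .$$
For $L>1$, let $\Theta$ be the set of pairs $(b,\sigma)$ with
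$$|b(0)|<L,\qquad \operatorname{Lip}(b)<L,\qquad \operatorname{Lip}(\sigma)\le L,\qquad 1/L\le\sigma\le L .$$
Every model satisfying the standing assumptions of Comte and Marie [3] lies in $\Theta$ for some $L$, after translating the starting point and replacing $\sigma$ by $|\sigma|$.

Put $a=\sigma^2$, let $p_t(x,y)$ be the transition density, and set
$$f(x)=\frac1T\int_0^Tp_s(0,x)\,ds,\qquad g(x)=\int_0^{2T}p_s(0,x)\,ds .$$
The problem is to estimate $p_t$ for $0<t\le T$. We use the two losses of [3]:
$$\|G\|_f^2=\iint G(x,y)^2f(x)\,dx\,dy,\qquad \|G\|_N^2=\frac1{NT}\sum_{i=1}^N\int_0^T\!\!\int G(X^i_s,y)^2\,dy\,ds .$$

### 1.2 Previous results

Comte and Marie use least squares on tensor product spaces $\mathcal S_{\mathbf m}$, $\mathbf m=(m_1,m_2)$, followed by model selection. Their Theorems 4.2 and 5.2 give
$$E\|\widehat p_t^{\,\rm CM}-p_t\|_N^2\le C\min_{\mathbf m}\Big\{\inf_{G\in\mathcal S_{\mathbf m}}\|G-p_t\|_f^2+\frac{m_1\mathfrak L(m_2)\log N}{N}\Big\}+\frac{C}{N\sqrt t}.\tag{1}$$
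The minimum is over models satisfying a stability condition. The factor $\mathfrak L(m)$ depends on the basis, and is of order $\sqrt m$ for the Hermite basis. They remove the logarithm for $t\ge t_0>0$, and they prove a fixed-model bound in $\|\cdot\|_f$. If $p_t$ has Sobolev–Hermite regularity $(s_1,s_2)$, their rate is $N^{-1/(1+1/s_1+1/(2s_2))}$, subject to the stability condition. The lower bound they mention for this rate concerns general conditional densities and independent pairs, so it does not apply to diffusion paths.

Marie and Sacko [11] study a Nadaraya–Watson estimator in the same model. They obtain the rate $N^{-\beta/(\beta+1)}$ with a kernel of order $\beta$. This holds for $x$ in a compact interval, $t\ge t_0$, and coefficients that are smooth and bounded with all their derivatives. To my knowledge, these are the best existing bounds for this model.

There is related work in other settings. Nonparametric rates for transition operators from low-frequency data are proved in [10, 13]. For an ergodic diffusion, the invariant density in dimension one [9] and smooth real functionals of a periodic potential [4] can be estimated efficiently. Kristensen [8] uses plug-in transition densities when one coefficient is parametric. The forward–reverse Monte Carlo method [12] computes $p_t$ when the coefficients are known.

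### 1.3 The estimator

**Diffusion coefficient.** The quadratic variations of the paths determine $\sigma$ on the compact interval that the paths visit. Let $\widehat\sigma=\sigma$ on that interval, extended continuously by constants.

**Drift.** For an interval $J$, put
$$O(J)=\sum_i\int_0^{2T}1_J(X^i_s)\,ds,\qquad S(J)=\sum_i\int_0^{2T}1_J(X^i_s)\,dX^i_s .$$
Let $\lambda_N=\exp((\log N)^{2/3})$. Call the cell $U_j=[j,j+1)$, $j\in\mathbb Z$, *full* if $O(U_j)\ge\lambda_N$. If $U_{-1}$ or $U_0$ is not full, set $\widehat b=0$. Otherwise:

1. Let $D$ be the largest interval that contains $0$ and is a union of full cells.
2. Cut each $U_j\subset D$ into $m_j$ equal *bins*, where $m_j$ is the smallest power of two with $m_j\ge O(U_j)^{2/5}$.
3. On each bin $J$, let $\widehat b=S(J)/O(J)$, clipped to $[-N,N]$, with $0/0=0$. Outside $D$, use the value on the nearest bin.

**Transition density.** Let $\widehat p_t$ be the transition density of the diffusion with coefficients $(\widehat b,\widehat\sigma)$.

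The construction does not use $L$. It produces a Markov semigroup, so it handles all $t$ at once. Undersmoothing a plug-in estimator is a classical idea [1, 5].

### 1.4 New results

For $z\in\mathbb R$, define a function $k_t(z)$ of $(x,y)$, and then a number $V_t$, by
$$k_t(z)(x,y)=\int_0^tp_u(x,z)\,\partial_zp_{t-u}(z,y)\,du,\qquad V_t(b,\sigma)=\int\|k_t(z)\|_f^2\,\frac{a(z)}{g(z)}\,dz .$$

**Theorem 1.** *There are $C,\kappa>0$, depending only on $L$ and $T$, such that the following hold for all $(b,\sigma)\in\Theta$, $t\in(0,T]$ and $N\ge1$.*

*(i) $0<V_t\le C$.*

*(ii) The estimator is asymptotically linear:*
$$E\Big\|\widehat p_t-p_t-\frac1N\sum_{i=1}^N\int_0^{2T}\frac{\sigma k_t}{g}(X^i_s)\,dW^i_s\Big\|_f^2\le\frac{C}{N^{1+\kappa}\sqrt t}.$$

*(iii) In both losses the risk is $V_t/N$ to first order:*
$$\Big|E\|\widehat p_t-p_t\|_f^2-\frac{V_t}N\Big|+\Big|E\|\widehat p_t-p_t\|_N^2-\frac{V_t}N\Big|\le\frac{C}{N^{1+\kappa}\sqrt t}.$$

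In particular, **for our estimator the whole minimum in (1) can be deleted**, leaving only the remainder term. The risk integrated over $t\in(0,T]$ is at most $C/N$. Since $f$ is locally bounded below, the rate $1/N$ also holds in the local losses of [11].

By (ii) and the central limit theorem in Hilbert space, $\sqrt N(\widehat p_t-p_t)$ converges in law in $L^2(f(x)\,dx\,dy)$. The limit is centred Gaussian with covariance $\int k_t\otimes k_t\,(a/g)\,dz$.

The constant $V_t$ cannot be improved, even when $\sigma$ is known. In the next statement, $p_t$ and $f$ inside an expectation are those of the model under which the expectation is taken.

**Theorem 2.** *Let $t\in(0,T]$, $(b,\sigma)\in\Theta$ and $\eta>0$. Every sequence of estimators $\widetilde p_N$ satisfies*
$$\liminf_{N\to\infty}\ \sup_{\phi\in C_c^\infty,\ \|\phi\|_{C^1}\le\eta}N\,E_{b+\phi,\sigma}\|\widetilde p_N-p_t\|_f^2\ \ge\ V_t(b,\sigma).$$
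*Consequently,*
$$\lim_{N\to\infty}N\inf_{\widetilde p}\sup_{\Theta}E\|\widetilde p-p_t\|_f^2=\sup_\Theta V_t\in(0,\infty).$$
*The same holds with $\Theta$ replaced by its subset of $C^1$ pairs.*

The main difficulty is that the loss covers the whole line, including regions that few paths visit. Even the finiteness of $V_t$ is delicate. For Brownian motion,
$$k_t(z)(x,y)=\operatorname{sgn}(y-z)\,\gamma_t(|x-z|+|y-z|),$$
where $\gamma_t$ is the $\mathcal N(0,t)$ density. So $\int k_t(z)(x,y)^2dy$ is a positive even function of $x-z$. If the paths were observed only on $[0,T]$, then $g$ would be replaced by $Tf$, and the integral defining $V_t$ would diverge because $f(x)/f(z)+f(z)/f(x)\ge2$.

We must therefore quantify what the additional observation time gives in the tails. Gaussian heat kernel bounds alone do not do this, because their upper and lower exponents differ. Section 3 obtains the required gain by resampling one block of a first-passage decomposition.

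The results concern continuous observation in dimension one, as in [3, 11]. We make no claim about discrete data, and we do not optimize $\kappa$.

## 2. Preliminaries

Positive constants $c,C,\kappa$ depend only on $L,T$ and may change from line to line. Write $\langle z\rangle=1+|z|$, and let $|\cdot|_2$ be the norm of $L^2(\mathbb R)$.

Let $\theta_u$ be the flow of $\dot x=b(x)$. By Gronwall's lemma, for $u,v\le2T$,
$$|\theta_ux-\theta_ux'|\asymp|x-x'|,\qquad\langle\theta_ux\rangle\asymp\langle x\rangle,\qquad|\theta_ux-\theta_vx|\le C|u-v|\langle x\rangle .$$

Call $(\beta,\sigma)$ *admissible* if $\beta$ is measurable and $\sup|\beta-b|\le6$ for some $b$ with $(b,\sigma)\in\Theta$.

**Heat kernel bounds** (Menozzi, Pesce and Zhang [14, Theorem 1.2(i)–(iii)]). *For an admissible pair, the equation has a unique weak solution. Its transition density $q_u(x,y)$ is continuous in $(x,y)$, and for $0<u\le2T$,*
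$$cu^{-1/2}e^{-C(y-\theta_ux)^2/u}\le q_u(x,y)\le Cu^{-1/2}e^{-c(y-\theta_ux)^2/u}.\tag{2}$$
*For $(b,\sigma)\in\Theta$ and $l=1,2$,*
$$|\partial_x^lp_u(x,y)|\le Cu^{-(l+1)/2}e^{-c(y-\theta_ux)^2/u}.\tag{3}$$

The statement in [14] uses the flow of a mollification of $\beta$. That flow differs from $\theta_u$ by at most $Cu$, which only changes the constants.

These bounds imply
$$|q_u(x,\cdot)|_2\le Cu^{-1/4},\qquad|\partial_x^lp_u(x,\cdot)|_2\le Cu^{-1/4-l/2},\tag{4}$$
$$q_u(x,y)\ge cu^{-1/2}\exp\big(-C(x-y)^2/u-Cu\langle x\rangle^2\big).\tag{5}$$
They also show that $f$ and $g$ are continuous, with
$$ce^{-Cz^2}\le Tf(z)\le g(z)\le Ce^{-cz^2}.\tag{6}$$
The Chapman–Kolmogorov equation gives
$$\int f(x)p_u(x,z)\,dx\le g(z)/T\qquad(0<u\le T).\tag{7}$$

**Hitting times.** Let $\tau_z$ be the hitting time of $z$, and put $h_s(z)=P_0(\tau_z\le s)$. The strong Markov property gives
$$q_u(x,y)\ge E_x[q_{u-\tau_z}(z,y);\,\tau_z<u],\tag{8}$$
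where the expectation refers to the diffusion with density $q$. This holds first for almost every $y$, and then for every $y$ by continuity and Fatou's lemma. In particular,
$$g(y)\ge h_s(z)\int_0^{2T-s}p_v(z,y)\,dv .\tag{9}$$

Suppose $z\ge x$ and $s\le 2T$. Started at $x$, the process spends no time in $[z,z+\eta]$ before $\tau_z$. By (2), its mean time there up to time $s$ is at most $C\eta\sqrt s\,P_x(\tau_z\le s)$. The case $z<x$ is symmetric. Letting $\eta\to0$ and using (5), we get
$$C\,P_x(\tau_z\le s)\ \ge\ s^{-1/2}\int_0^sp_v(x,z)\,dv\ \ge\ c\exp\big(-C(x-z)^2/s-Cs\langle x\rangle^2\big).\tag{10}$$
In particular, $f\le Ch_T$ and $g\le Ch_{2T}$.

Cut the segment from $0$ to $z$ into consecutive blocks. Under $P_0$, the time $\tau_z$ has the law of a sum of independent crossing times $\xi_j\in[0,\infty]$, one for each block. Independence gives the *resampling inequality*
$$P\Big(\sum_{i\ne j}\xi_i\le s\Big)\,P(\xi_j\le r)\le h_{s+r}(z).\tag{11}$$

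Finally, a continuous local martingale $M$ started at $0$ satisfies
$$P\big(\sup|M|\ge x,\ [M]_\infty\le v\big)\le2e^{-x^2/(2v)}.\tag{12}$$

## 3. Tail estimates

**Lemma 3.** *There is $c_0>0$ such that, for each $0<r\le\min(1,T)$, there is $C_r$ with*
$$h_T(x)\le C_r\,e^{-c_0rx^2}\,h_{T+r}(x)\qquad(x\in\mathbb R).$$

*Proof.* Let $Q\ge6LT$ be a constant, chosen below independently of $r$. Since $h_T\le h_{T+r}$, and by symmetry, we may assume $x\ge e^{Q+1}$.

Put $m=\lceil Q/r\rceil$, and cut $[0,x]$ at the points $y_j=x(1+r)^{j-m}$, $0\le j\le m$. Then $y_0\ge e^{-Q-1}x\ge1$. Let $\xi_0$ be the crossing time of $[0,y_0]$, and $\xi_j$ that of $[y_{j-1},y_j]$.

Fix $j\ge1$ and write $y=y_{j-1}$, so that the block has length $ry$. On $[(1-r)y,(1+r)y]$ we have $|b|\le3Ly$. To leave this interval from $y$ within time $Tr/Q$, the martingale part must therefore reach $ry/2$ in absolute value. By (12) and (10),
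$$P(\xi_j\le Tr/Q)\le2\exp\Big(-\frac{Qry^2}{8L^2T}\Big),\qquad P(\xi_j\le r)\ge ce^{-C_1ry^2}.$$
Here $C_1$ does not depend on $Q$ or $r$. Choose $Q\ge8L^2T(C_1+1)$.

If $\sum_j\xi_j\le T$, then some $j\ge1$ has $\xi_j\le T/m\le Tr/Q$. By independence and (11),
$$h_T(x)\le\sum_{j=1}^m\frac{P(\xi_j\le Tr/Q)}{P(\xi_j\le r)}\,h_{T+r}(x)\le Cm\,e^{-ry_0^2}\,h_{T+r}(x).$$
Take $c_0=e^{-2Q-2}$. ∎

**Lemma 4.** *If $|z-z'|\le2$, then*
$$c\,g(z)\le h_{2T}(z)\le Ce^{C|z|}g(z'),\qquad|g(z)-g(z')|\le Ce^{C|z|}g(z)\,|z-z'| .$$

*Proof.* Cut the segment from $0$ to $z$ into $m=\lceil\langle z\rangle\rceil$ equal blocks, and put $r=T/m$. By (10), both $P(\xi_j\le r)$ and $\int_0^rp_v(z,z')\,dv$ are at least $ce^{-C|z|}$.

If $\sum_j\xi_j\le2T$, then deleting the largest term leaves at most $2T-2r$. Hence (11) and (9) give
$$h_{2T}(z)\le\sum_jP\Big(\sum_{i\ne j}\xi_i\le2T-2r\Big)\le Ce^{C|z|}h_{2T-r}(z)\le Ce^{C|z|}g(z').$$

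Tanaka's formula and the occupation formula give
$$\tfrac12a(z)g(z)=E(X_{2T}-z)^+-(-z)^+-\int_z^\infty b(v)g(v)\,dv .$$
So $g$ is locally Lipschitz, and almost everywhere
$$\tfrac12(ag)'(z)=b(z)g(z)+1_{z<0}-P(X_{2T}>z).$$
The last two terms together are at most $h_{2T}(z)$ in absolute value. Thus $|g'(z)|\le Ce^{C|z|}g(z)$. Integrate this and use the first assertion. ∎

The next proposition is the key estimate. It improves (7) by a Gaussian factor when the power of $p_u$ exceeds one. Put $\pi_u=\sqrt u\,p_u$.

**Proposition 5.** *There is $\varepsilon>0$, depending only on $L,T$, such that the functions*
$$F(x)=e^{\varepsilon x^2}f(x),\qquad w(z)=e^{-\varepsilon z^2}\sqrt{g(z)}$$
*satisfy $F\le Cw^2$ and*
$$\int F(x)\,\pi_u(x,z)^{4/3}\,dx\le C\sqrt u\,w(z)^2\qquad(0<u\le T,\ z\in\mathbb R).\tag{13}$$

*Proof.* Lemmas 3 and 4 give $f(x)\le Ch_T(x)\le Ce^{-cx^2}g(x)$. This proves $F\le Cw^2$ for small $\varepsilon$.

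We next show that
$$\int f(x)\,\pi_u(x,z)^{7/6}\,dx\le C\sqrt u\,e^{-cz^2}g(z).\tag{14}$$
Let $0<r\le\min(1/2,T/8)$, to be fixed below. Call $x$ *near* if $|z-\theta_ux|\le r^2|z|$, and *far* otherwise.

Let $x$ be near. Then $\langle x\rangle\asymp\langle z\rangle$, uniformly in $r$. Define
$$I=[u+r^2,\,u+2r^2]\ \text{ if }u\le T/2,\qquad I=[u-2r,\,u-r]\ \text{ if }u>T/2 .$$
In both cases $I\subset(0,T-r]$. For $v\in I$ we have $|z-\theta_vx|\le C(r^2+|u-v|)\langle x\rangle$. Moreover $v\ge r^2$ in the first case, and $v\ge T/4$ in the second. So in both cases
$$(z-\theta_vx)^2/v\le Cr^2\langle x\rangle^2 .$$
By (9), (2) and Lemma 3,
$$g(z)\ge h_{T+r}(x)\int_Ip_v(x,z)\,dv\ge c_r\,e^{(c_0r-C_2r^2)x^2}f(x),$$
where $C_2$ does not depend on $r$. Fix $r\le c_0/(2C_2)$. Then $f(x)\le Ce^{-cz^2}g(z)$ for all near $x$. Also $\int\pi_u(x,z)^{7/6}dx\le C\sqrt u$ by (2). So the near points contribute at most the right side of (14).

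For far $x$, (2) gives $\pi_u(x,z)^{1/6}\le Ce^{-cz^2}$. Their contribution is then bounded by (7). This proves (14).

Finally, $x^2\le C(1+z^2+(z-\theta_ux)^2)$. For small $\varepsilon$, (2) therefore gives $e^{\varepsilon x^2}\pi_u(x,z)^{1/6}\le Ce^{C\varepsilon z^2}$. Combine this with (14) and decrease $\varepsilon$ to obtain (13). ∎

From now on $\varepsilon$ is fixed. Let $|\cdot|_F$ be the norm of $L^2(F\,dx)$. Let $\|\cdot\|$ be the norm of $\mathbb H=L^2(F(x)\,dx\,dy)$. Note that $\|\cdot\|_f\le\|\cdot\|$ and $\int F\le C$.

## 4. Perturbation of the transition density

The statements of this section are deterministic, so they can later be applied to data-dependent perturbations.

For measurable $\delta$ with $|\delta|\le6$, let $p^\delta$, $P^\delta$ and $E^\delta$ refer to the pair $(b+\delta,\sigma)$. Its Girsanov density $Z^\delta$ is the stochastic exponential of $\int(\delta/\sigma)(X)\,dW$. If $|\delta|\le2$, then $(Z_u^\delta)^l\le CZ_u^{l\delta}$ for $l=2,3$ and $u\le T$. Hölder's inequality gives
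$$P^\delta_x(X_u\in A)\le C\,P_x(X_u\in A)^{2/3}\,P_x^{3\delta}(X_u\in A)^{1/3}.$$
Shrinking $A$ to a point and using (2), we get $\sqrt u\,p^\delta_u\le C\pi_u^{2/3}$. By (13),
$$|p_u^\delta(\cdot,z)|_F\le Cu^{-1/4}w(z)\qquad(|\delta|\le2,\ 0<u\le T).\tag{15}$$

**Lemma 6.** *For $0<t\le T$ and $|z-z'|\le1$,*
$$\|k_t(z)\|\le Cw(z),\qquad\|k_t(z)-k_t(z')\|\le Ct^{-1/6}e^{C|z|}w(z)\,|z-z'|^{1/3}.$$

*Proof.* By Minkowski's inequality, (15) and (4),
$$\|k_t(z)\|\le Cw(z)\int_0^tu^{-1/4}(t-u)^{-3/4}\,du\le Cw(z).$$

For the second bound we first prove
$$|p_u(x,z)-p_u(x,z')|\le Cu^{-1}\langle z\rangle\,|z-z'|.\tag{16}$$
Let $\mu(x)=a(x)^{-1}\exp\int_0^x2b/a$ be the speed density. It satisfies $|(\log\mu)'(x)|\le C\langle x\rangle$ almost everywhere. A scalar diffusion is symmetric with respect to its speed measure [6, §4.11], so
$$p_s(y,\zeta)=\mu(\zeta)\,p_s(\zeta,y)/\mu(y).$$

Take $s=c_1u\langle z\rangle^{-2}$ with $c_1\le1/2$, and let $|\zeta-z|\le1$. Then $\langle z\rangle\le Cs^{-1/2}$ and $|\theta_s\zeta-\zeta|\le C\sqrt s$. With $v=|\zeta-y|/\sqrt s$, the bounds (2) and (3) give, for almost every $\zeta$,
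$$|\partial_\zeta p_s(y,\zeta)|\le Cs^{-1}\exp(-cv^2+Cv+Csv^2).$$
For small $c_1$, the integral of the right side over $y$ is at most $Cs^{-1/2}$. Since $p_u(x,\zeta)=\int p_{u-s}(x,y)p_s(y,\zeta)\,dy$ and $p_{u-s}\le Cu^{-1/2}$, (16) follows.

From (16),
$$|\pi_u(x,z)-\pi_u(x,z')|\le C\big(\pi_u(x,z)+\pi_u(x,z')\big)^{2/3}\big(u^{-1/2}\langle z\rangle|z-z'|\big)^{1/3}.$$
Lemma 4 gives $w(z')\le Ce^{C|z|}w(z)$. Hence (13) yields
$$|p_u(\cdot,z)-p_u(\cdot,z')|_F\le Cu^{-5/12}e^{C|z|}w(z)\,|z-z'|^{1/3}.$$
Interpolating between the cases $l=1,2$ of (4) gives
$$|\partial_xp_s(z,\cdot)-\partial_xp_s(z',\cdot)|_2\le Cs^{-11/12}|z-z'|^{1/3}.$$
Insert these two bounds in the definition of $k_t$. The resulting integrals $\int_0^tu^{-5/12}(t-u)^{-3/4}du$ and $\int_0^tu^{-1/4}(t-u)^{-11/12}du$ are both constant multiples of $t^{-1/6}$. ∎

**Lemma 7 (linearization).** *If $|\delta|\le1$ and $0<t\le T$, then*
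$$\Big\|p_t^\delta-p_t-\int k_t(z)\delta(z)\,dz\Big\|\le C\int\delta(z)^2w(z)\,dz .$$

*Proof.* For $\varphi\in C_c^\infty$, the function $(u,z)\mapsto\int p_{t-u}(z,y)\varphi(y)\,dy$ is a bounded classical solution of the backward equation for $u<t$. Its $z$-derivative is $O((t-u)^{-1/2})$ by (3). Itô's formula under $P_x^\delta$ gives Duhamel's formula: for almost every $y$,
$$p_t^\delta(x,y)-p_t(x,y)=\int_0^t\!\!\int p_u^\delta(x,z)\,\delta(z)\,\partial_zp_{t-u}(z,y)\,dz\,du .\tag{17}$$
By (4), the norm in the lemma is at most $C\int_0^t(t-u)^{-3/4}|H_u|_F\,du$, where
$$H_u(x)=\int|p_u^\delta-p_u|(x,z)\,|\delta(z)|\,dz .$$
Girsanov's theorem and the Itô isometry give
$$\begin{aligned}H_u(x)&\le E_x\big[|Z_u^\delta-1|\,|\delta(X_u)|\big]\le E_x(Z_u^\delta-1)^2+E_x\delta(X_u)^2\\&\le C\int_0^u\!\!\int p_v^{2\delta}(x,z)\,\delta(z)^2\,dz\,dv+\int p_u(x,z)\,\delta(z)^2\,dz .\end{aligned}$$
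By Minkowski's inequality and (15), $|H_u|_F\le Cu^{-1/4}\int\delta^2w$. Integrating in $u$ finishes the proof. ∎

**Lemma 8 (localization).** *Let $|\delta|\le1$ and $0<t\le T$. Let $q$ be the transition density of an admissible pair that agrees with $(b+\delta,\sigma)$ on a bounded interval $D$. Then*
$$\|q_t-p_t^\delta\|^2\le Ct^{-1/2}\int_{D^c}F+C\sum_{d\in\partial D}\langle d\rangle^2w(d)^2 .$$

*Proof.* The points $x\notin D$ give the first term, by (4).

For $x$ in the interior of $D$, the two diffusions have the same law up to the exit time from $D$, by local uniqueness for the martingale problem [15, §10.1]. The strong Markov property and (4) give
$$|q_t(x,\cdot)-p_t^\delta(x,\cdot)|_2\le C\sum_{d\in\partial D}E_x^\delta\big[(t-\tau_d)^{-1/4};\,\tau_d<t\big].$$
For $0<s\le T$, (5) implies
$$\int_0^sp_v^\delta(d,d)(s-v)^{-3/4}\,dv\ge cs^{-3/4}\int_0^{s\langle d\rangle^{-2}}v^{-1/2}\,dv\ge\frac{c\,s^{-1/4}}{\langle d\rangle}.$$
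Apply this with $s=t-\tau_d$ and use (8):
$$E_x^\delta\big[(t-\tau_d)^{-1/4};\,\tau_d<t\big]\le C\langle d\rangle\int_0^tp_u^\delta(x,d)(t-u)^{-3/4}\,du .$$
By (15), the $|\cdot|_F$-norm of the right side is at most $C\langle d\rangle w(d)$. ∎

## 5. Proof of Theorem 1

### Part (i)

Lemma 6 gives $V_t\le C\int e^{-2\varepsilon z^2}dz\le C$.

For positivity, note that
$$\int_0^\infty k_t(z)(x,y)\,dy=\int_0^tp_u(x,z)\,\partial_zP_z(X_{t-u}>0)\,du .$$
By the comparison theorem and (2), $z\mapsto P_z(X_s>0)$ is nondecreasing with limits $0$ and $1$. Since $p_u>0$, the right side has a positive integral in $z$ for every $x$. Hence $V_t>0$.

### Conventions for parts (ii) and (iii)

Put $\Delta(x)=|\widehat p_t(x,\cdot)-p_t(x,\cdot)|_2^2$. We first record a bound that always holds.

If $Y$ has coefficients $(\widehat b,\widehat\sigma)$, then $s\mapsto NY_{s/N^2}$ has admissible coefficients, because $|\widehat b|\le N$. So $\widehat p_u\le Cu^{-1/2}$ for $u\le T/N^2$. The Chapman–Kolmogorov equation gives $\widehat p_t\le\sup\widehat p_{t/N^2}\le CNt^{-1/2}$. Therefore
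$$\sup_x\Delta(x)\le CNt^{-1/2}.\tag{18}$$
In particular, we may assume that $N$ exceeds any given constant depending on $L,T$.

The symbol $\Lambda$ denotes a quantity of the form $C\exp(C\sqrt{\log N})$, which may change from line to line. For every $\alpha>0$, we have $\Lambda=o(\lambda_N^\alpha)$ and $\lambda_N=o(N^\alpha)$.

For a bounded interval $J$, put
$$\nu_J=\frac N{|J|}\int_Jg,\qquad n_j=\nu_{U_j}.$$
By (6), there is an integer $\rho\le C\sqrt{\log N}$ such that $n_j<1$ whenever $|j|\ge\rho-2$. By Lemma 4, the values of $g$ at points of $[-\rho,\rho]$ at distance at most $2$ differ by a factor of at most $\Lambda$.

Also by (6), $n_j\ge cNe^{-Cj^2}$. For small $\kappa\le1/30$ this gives
$$\sum_{j:\,n_j\ge1}e^{-\varepsilon j^2}n_j^{-1/30}\le CN^{-\kappa}\sum_je^{-(\varepsilon-C\kappa)j^2}\le CN^{-\kappa}.\tag{19}$$

### Step 1. A good event

Let $b_J=|J|^{-1}\int_Jb$. Then $S(J)=b_JO(J)+A(J)+M(J)$, where
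$$A(J)=\sum_i\int_0^{2T}\big((b-b_J)1_J\big)(X^i_s)\,ds,\qquad M(J)=\sum_i\int_0^{2T}(\sigma1_J)(X^i_s)\,dW^i_s .$$

Consider $Y=|J|^{-1}\int_0^s1_J(X_v)\,dv$ with $s\le2T$. By (2), $\sup_xE_xY\le C$. Expanding $Y^l$ over ordered times and using the Markov property (Kac's moment formula [7]) gives
$$EY^l\le l!\,C^{l-1}EY\qquad(l\ge1).\tag{20}$$

We use Bernstein's inequality in the following form [2, Theorem 2.10]. Suppose $N$ i.i.d. variables have $l$-th absolute moments at most $l!\,C^{l-1}\nu/N$ for all $l\ge2$. Then their sum is within $C'(\sqrt{\nu\log N}+\log N)$ of its mean with probability at least $1-2N^{-10}$.

Since $|b-b_J|\le L|J|$ on $J$, this applies to $O(J)/|J|$ and to $A(J)/(L|J|^2)$, with $\nu=\nu_J$. Outside an event of probability $6N^{-10}$, we obtain
$$\begin{aligned}\big|O(J)/|J|-\nu_J\big|&\le C\log N\,\sqrt{1+\nu_J},\\|A(J)-EA(J)|&\le C\log N\,|J|^2\sqrt{1+\nu_J},\\|M(J)|&\le C\log N\,\sqrt{|J|(1+\nu_J)}.\end{aligned}\tag{21}$$
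The third line follows from the first and (12), because the bracket of $M(J)$ is at most $L^2O(J)$.

Let $\Omega$ be the event that (21) holds for all dyadic intervals $J\subset[-\rho,\rho]$ with $1/N\le|J|\le1$. There are at most $4\rho N$ of them, so $P(\Omega^c)\le CN^{-8}$. Steps 2–4 take place on $\Omega$.

### Step 2. The interval $D$

Let $U_j\subset[-\rho,\rho]$. By (21), if either $n_j$ or $O(U_j)$ is at least $\sqrt{\lambda_N}$, then $n_j/2\le O(U_j)\le2n_j$. So $U_{-1}$ and $U_0$ are full, and the cells with $|j|=\rho-2$ are not. It follows that $D$ and its two neighbouring cells lie in $[-\rho,\rho]$.

Cells in $D$ have $n_j\ge\lambda_N/2$. The two neighbouring cells therefore have $\lambda_N/\Lambda\le n_j\le2\lambda_N$. In particular both are visited, so $\widehat\sigma=\sigma$ on $D$.

At an endpoint $d$ of $D$ we get $g(d)\le\Lambda\lambda_N/N$. By (6),
$$d^2\ge c\log N.\tag{22}$$
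For $x$ beyond $d$, Lemma 4 gives $g(x)\le Ch_{2T}(x)\le Ch_{2T}(d)\le\Lambda g(d)$. Since $F(x)\le Ce^{-2\varepsilon x^2}g(x)$, (22) yields
$$\int_{D^c}F+\sum_{d\in\partial D}\langle d\rangle^2w(d)^2\le CN^{-1-\kappa}.\tag{23}$$

### Step 3. The drift estimator

Let $J$ be a bin of $U_j\subset D$, and write $n=n_j$. Then $|J|\asymp n^{-2/5}$, so (21) applies to $J$. Also $n/\Lambda\le\nu_J\le\Lambda n$. Hence
$$\Big|\frac{O(J)}{|J|\nu_J}-1\Big|\le\Lambda n^{-1/2}\le\frac12,\qquad\frac{|M(J)|}{|J|\nu_J}\le\Lambda n^{-3/10}.$$

Fix $z_J\in J$. Since $b-b_J$ has integral zero on $J$, Lemma 4 gives
$$N\Big|\int_J(b-b_J)\,g\Big|=N\Big|\int_J(b-b_J)\big(g-g(z_J)\big)\Big|\le\Lambda|J|^3n .$$
This bounds the centring term in the second line of (21). So
$$|A(J)|/O(J)\le\Lambda\big(|J|^2+|J|n^{-1/2}\big)\le\Lambda n^{-4/5}.$$
Altogether,
$$\frac{S(J)}{O(J)}=b_J+\frac{M(J)}{|J|\nu_J}+r_J,\qquad|r_J|\le\Lambda n_j^{-4/5}.\tag{24}$$

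Since $|b|\le C\sqrt{\log N}$ on $D$, the clipping is inactive. The function $\delta=(\widehat b-b)1_D$ satisfies
$$|\delta|\le\Lambda n_j^{-3/10}\le1\quad\text{on }U_j\subset D.\tag{25}$$
Thus $\widehat b$ is within $1$ of the Lipschitz function obtained by extending $b|_D$ by constants. So $(\widehat b,\widehat\sigma)$ is admissible, and it agrees with $(b+\delta,\sigma)$ on $D$. By (4), Lemma 8 and (23),
$$\sup_x\Delta(x)\le Ct^{-1/2},\qquad\|\widehat p_t-p_t^\delta\|^2\le Ct^{-1/2}N^{-1-\kappa}.\tag{26}$$

### Step 4. Reduction to martingale terms

Put $w_j=e^{-\varepsilon j^2}\sqrt{n_j/N}$, so that $w\le\Lambda w_j$ on $U_j\subset D$. Apply Lemma 7, and substitute (24) in $\int k_t\delta$. Each cell $U_j\subset D$ produces three error terms.

* By (25), the quadratic remainder is at most $C\int_{U_j}\delta^2w\le\Lambda w_jn_j^{-3/5}$.
* By Lemma 6, the terms $r_J$ contribute at most $\Lambda w_jn_j^{-4/5}$.
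* The bias on a bin is $\int_Jk_t\,(b_J-b)=\int_J(k_t-k_t(z_J))(b_J-b)$. By Lemma 6, its sum over the bins of $U_j$ has norm at most $\Lambda t^{-1/6}w_jm_j^{-4/3}\le\Lambda t^{-1/6}w_jn_j^{-8/15}$.

Each of these is at most $\Lambda t^{-1/6}N^{-1/2}e^{-\varepsilon j^2}n_j^{-1/30}$. Summing with (19) and using (26), we get, on $\Omega$,
$$\Big\|\widehat p_t-p_t-\sum_{\text{bins }J}\frac{M(J)}{|J|\nu_J}\int_Jk_t\Big\|\le Ct^{-1/4}N^{-1/2-\kappa}.\tag{27}$$

### Step 5. The martingale terms

For a deterministic $\mathbb H$-valued function $\phi$ with $\int\|\phi\|^2g<\infty$, set
$$\mathcal M(\phi)=\frac1N\sum_i\int_0^{2T}(\sigma\phi)(X^i_s)\,dW^i_s .$$
The Itô isometry reads
$$E\|\mathcal M(\phi)\|^2=\frac1N\int\|\phi\|^2ag.\tag{28}$$

Let $\psi=k_t/g$. Cut $U_j$ into $m$ equal intervals $J$. Let $\psi_{j,m}$ equal $\int_J\psi g\big/\int_Jg$ on each of them, and $0$ off $U_j$. Put $\mathcal M_{j,m}=\mathcal M(\psi_{j,m})$. The sum in (27) is then exactly $\sum_{U_j\subset D}\mathcal M_{j,m_j}$.

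The interval $D$ and the numbers $m_j$ are random, so we sum over their possible values. By Step 2, on $\Omega$,
$$\Big\|\sum_{U_j\subset D}\mathcal M_{j,m_j}-\mathcal M(\psi)\Big\|\le\sum_{j:\,n_j\ge1}\ \sum_{m\ge cn_j^{2/5}}\big\|\mathcal M(\psi_{j,m}-\psi1_{U_j})\big\|+\sum_{|j|\ge c\sqrt{\log N}}\big\|\mathcal M(\psi1_{U_j})\big\|,\tag{29}$$
where $m$ runs over powers of two. The index sets on the right are deterministic.

If $n_j\ge1$ and $z,z'\in U_j$, Lemmas 4 and 6 give
$$\|\psi(z)-\psi(z')\|\le\Lambda t^{-1/6}|z-z'|^{1/3}\,w(z)/g(z).$$
By (28), the $(j,m)$ term in (29) has $L^2(P)$-norm at most $\Lambda t^{-1/6}N^{-1/2}e^{-\varepsilon j^2}m^{-1/3}$. The sum of $m^{-1/3}$ over the allowed $m$ is at most $Cn_j^{-2/15}$, and (19) bounds the sum over $j$.

By (28) and Lemma 6, the $j$-th term of the last sum in (29) has $L^2(P)$-norm at most $CN^{-1/2}e^{-\varepsilon j^2/2}$. These norms sum to at most $CN^{-1/2-\kappa}$.

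Together with (27), this proves
$$E\big[1_\Omega\|\widehat p_t-p_t-\mathcal M(\psi)\|^2\big]\le Ct^{-1/2}N^{-1-\kappa}.$$

### Step 6. The complement of $\Omega$

By (18), $E[1_{\Omega^c}\|\widehat p_t-p_t\|^2]\le Ct^{-1/2}N^{-7}$.

By Lemma 6, $\|\psi\|^{2+\eta}g\le Ce^{-2\varepsilon z^2}g^{-\eta/2}$. By (6), the integral of this is bounded for a small $\eta>0$ depending only on $L,T$. The Burkholder–Davis–Gundy inequality in Hilbert space and Jensen's inequality then give
$$E\|\mathcal M(\psi)\|^{2+\eta}\le CN^{-1-\eta/2}.$$
By Hölder's inequality, $E[1_{\Omega^c}\|\mathcal M(\psi)\|^2]\le CN^{-1-\kappa}$. Therefore
$$E\|\widehat p_t-p_t-\mathcal M(\psi)\|^2\le Ct^{-1/2}N^{-1-\kappa}.\tag{30}$$

This proves (ii), in the stronger norm $\|\cdot\|$. Since $E\|\mathcal M(\psi)\|_f^2=V_t/N$, the Cauchy–Schwarz inequality gives (iii) for $\|\cdot\|_f$. From (28) and (30) we also get
$$E\int\Delta F\le Ct^{-1/2}N^{-1}.\tag{31}$$

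### Step 7. The empirical norm

By the occupation formula, $\|\widehat p_t-p_t\|_N^2=\int\Delta\widehat f$. Here $\widehat f(x)$ is the average of the local times of the $N$ paths at level $x$ and time $T$, divided by $Ta(x)$.

Let $J$ shrink to $x$ in (20), with $s=T$. For almost every $x$ this gives $E\widehat f(x)=f(x)$ and $E\widehat f(x)^2\le C$. By Bernstein's inequality, it also gives
$$P\Big(|\widehat f(x)-f(x)|>C\log N\,\big(\sqrt{f(x)/N}+1/N\big)\Big)\le2N^{-10}.$$

By (6), there is $\eta\in(0,1/8]$ with $F\ge cf^{1-4\eta}$. Let $B=\{f\ge N^{-1-\eta}\}$. On $B$ we have $\sqrt{f/N}+1/N\le CN^{-3\eta}F$. Hence, for almost every $x\in B$,
$$E\big(|\widehat f(x)-f(x)|-CN^{-\eta}F(x)\big)_+\le CN^{-5}.$$
Off $B$ we use $E|\widehat f-f|\le2f$. By (6),
$$|B|\le C\sqrt{\log N},\qquad\int_{B^c}f\le CN^{-1-\eta}\sqrt{\log N}.$$

Using (26) and (31), we obtain
$$E\Big[1_\Omega\int\Delta\,|\widehat f-f|\Big]\le CN^{-\eta}E\int\Delta F+Ct^{-1/2}N^{-1-\eta/2}\le Ct^{-1/2}N^{-1-\eta/2}.$$
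On $\Omega^c$, (18) and $\int|\widehat f-f|\le2$ give a contribution of at most $Ct^{-1/2}N^{-7}$. So the two risks differ by at most $Ct^{-1/2}N^{-1-\kappa}$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

We use the Hájek–Le Cam local asymptotic minimax theorem [16, Theorem 3.11.5] in the following form. Suppose a model indexed by $\vartheta\in\mathbb R^m$ is locally asymptotically normal at $0$, with rate $\sqrt N$ and identity information. Suppose $\chi:\mathbb R^m\to\mathbb R^n$ is differentiable at $0$, with Jacobian $(B_{lj})$. Then all estimators $\widetilde\chi_N$ satisfy
$$\sup_{I\subset\mathbb R^m\text{ finite}}\ \liminf_N\ \max_{v\in I}\ N\,E_{v/\sqrt N}\big|\widetilde\chi_N-\chi(v/\sqrt N)\big|^2\ge\sum_{l,j}B_{lj}^2.\tag{32}$$

**The submodel.** Fix $(b,\sigma)$. Choose an orthonormal basis $(\phi_j)$ of $L^2((g/a)\,dz)$ consisting of $C_c^\infty$ functions. Choose an orthonormal basis $(e_l)$ of $L^2(f(x)\,dx\,dy)$ consisting of compactly supported functions, and write $(\cdot,\cdot)_f$ for the inner product of this space.

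Fix $m$ and $n$, and consider the drifts $b+\delta_\vartheta$, where $\delta_\vartheta=\sum_{j\le m}\vartheta_j\phi_j$. By Girsanov's theorem, the log-likelihood ratio of $\vartheta=v/\sqrt N$ against $\vartheta=0$ is
$$\frac1{\sqrt N}\sum_i\int_0^{2T}\frac{\delta_v}\sigma(X^i_s)\,dW^i_s-\frac1{2N}\sum_i\int_0^{2T}\frac{\delta_v^2}a(X^i_s)\,ds .$$
Since $\int\delta_v^2\,g/a=|v|^2$, the central limit theorem and the law of large numbers give local asymptotic normality with identity information.

**The functional.** Let $\chi_l(\vartheta)=(p_t^{\delta_\vartheta},e_l)_f$ for $l\le n$. By Lemma 7, $\chi$ is differentiable at $0$, with
$$B_{lj}=\int(k_t(z),e_l)_f\,\phi_j(z)\,dz .$$

**The loss.** Let $f_\vartheta$ be the weight associated with the drift $b+\delta_\vartheta$. By (3), $\int|\partial_zp_s(z,y)|\,dz\le Cs^{-1/2}$. So (17) and (2) give $\sup|f_\vartheta-f|\le C\sup|\delta_\vartheta|$ for small $\vartheta$. The function $f$ is bounded below on the supports of $e_1,\dots,e_n$. Bessel's inequality on the union of these supports therefore gives, uniformly in $G$,
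$$\|G\|_{f_\vartheta}^2\ge\big(1-O(|\vartheta|)\big)\sum_{l\le n}(G,e_l)_f^2 .$$

**Conclusion.** Apply (32) to $\widetilde\chi_N=((\widetilde p_N,e_l)_f)_{l\le n}$. For fixed $v$, we have $\|\delta_{v/\sqrt N}\|_{C^1}\le\eta$ when $N$ is large. So the limit inferior in Theorem 2 is at least $\sum_{l\le n,\,j\le m}B_{lj}^2$.

The number $B_{lj}$ is the $j$-th coefficient of $(k_t,e_l)_f\,a/g$ in $L^2((g/a)\,dz)$. Let $m,n\to\infty$ and use Parseval's identity twice:
$$\sum_{l,j}B_{lj}^2=\sum_l\int(k_t(z),e_l)_f^2\,\frac{a(z)}{g(z)}\,dz=V_t(b,\sigma).$$
This proves the local bound.

The constraints on $b$ in the definition of $\Theta$ are strict. So $(b+\phi,\sigma)\in\Theta$ when $\|\phi\|_{C^1}$ is small, and such a perturbation also preserves $C^1$ regularity. The limit inferior of $N$ times the minimax risk is therefore at least the supremum of $V_t$ over the class. Theorem 1(iii) is uniform over $\Theta$ and gives the matching upper bound. Theorem 1(i) shows that the limit is positive and finite. ∎
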